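\documentclass[10pt,twocolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\emin}{e_{\min}}

\begin{document}
\allowdisplaybreaks

\title{A Short Proof of the Capacity Theorem for\\ Remotely Powered Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wireless power transfer leads to channels in which a separate charger decides how much energy enters the transmitter's finite battery. Shaviv, \"Ozg\"ur, and Permuter expressed the capacity of such a channel as an $n$-letter information rate for four kinds of side information at the charger. We give a shorter proof of their theorem. A single entropy identity shows that all four expressions measure the same quantity: the largest mutual information between the channel output and a message of arbitrary distribution. The four cases then share one converse and one achievability argument. The battery is recharged within the prescribed energy budget, so the continuity of capacity in the budget, on which the original proof relies, is not needed. The only coding results used are Fano's inequality and the coding theorem for discrete memoryless channels.
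\end{abstract}

\section{Introduction}
\label{sec:introduction}

A sensor powered over the air does not control its own energy supply. Its battery is filled by a charger, which may be the receiver or a nearby power beacon, and which may adapt its actions to what it sees of the transmission. The symbols that the sensor can afford therefore depend on the past decisions of two terminals. Shaviv, \"Ozg\"ur, and Permuter~\cite{SOP} modeled this interaction and determined the capacity when the charger observes nothing, the channel output, the channel input, or the message.

Their proof~\cite[Appendix~A]{SOP} has four parts. It first passes to a more general system, and to an equivalent channel whose inputs are transmitter and charger strategies. It then proves two coding theorems for that channel by random coding and joint typicality. The codes may exceed the energy budget slightly, and the excess is removed by appealing to the continuity of capacity in the budget, a property stated there without proof. Finally, four separate calculations eliminate the strategies.

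This paper proves the same theorem, stated in Section~\ref{sec:capacity}, by a more direct route. We keep the basic plan of repeating a block and recharging the battery in between, and make two changes. First, we code over the messages of a short code, which already form the input alphabet of a memoryless channel. This gives one capacity formula for every charger, with no auxiliary system (Section~\ref{sec:common}), and one identity replaces the four calculations (Section~\ref{sec:four}). Second, we let the recharging interval obey the budget on its own, which removes the need for continuity. Such an interval exists whenever the budget is positive, and a zero budget is treated directly. The Appendix shows that the general theorem of~\cite[Appendix~A]{SOP} also follows from this argument.

\paragraph*{Related Work}
We know of no proof of the theorem other than the one in~\cite{SOP}. The closest argument is due to Jog and Anantharam~\cite{JA}, who considered constant energy arrivals, padded each block with silent slots, and treated the padded block as one letter of a memoryless channel. Both \cite{SOP} and the present paper use this device. For i.i.d.\ arrivals, an $n$-letter formula was obtained in~\cite{SNO}, and Mao and Hassibi~\cite{MH} simplified its achievability proof using superadditivity. These three works have no charger and no charging budget. The relation between the information carried about a message and directed information is standard in the study of feedback~\cite{Massey,Kramer,TM,PWG}. The random table used in Section~\ref{sec:four} is a random strategy in the sense of Shannon~\cite{Shannon58}; the construction goes back to Kuhn~\cite{Kuhn} and underlies the code functions and code trees of~\cite{TM,PWG}. We prove the forms of these facts that we need.

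\section{System Model}
\label{sec:model}

Capital letters stand for random variables, $X^n=(X_1,\ldots,X_n)$, and logarithms are binary. The model is that of~\cite{SOP}, and all alphabets are finite.

The channel is a discrete memoryless channel (DMC) $W(y|x)$ from $\mathcal{X}$ to $\mathcal{Y}$. Thus, given the message and everything that precedes it, $Y_t$ has distribution $W(\cdot|X_t)$. The battery has size $\bar{B}$. Sending $x$ takes energy $\phi(x)\in[0,\bar{B}]$, and there is a symbol $0\in\mathcal{X}$ with $\phi(0)=0$. In each slot the charger supplies an amount of energy from a set $\mathcal{E}\subset[0,\bar{B}]$, which contains a positive number.

Let $\mathcal{A}_n(\Gamma)$ be the set of pairs $(x^n,e^n)\in\mathcal{X}^n\times\mathcal{E}^n$ that satisfy, starting from $b_1=\bar{B}$,
\begin{align}
\phi(x_t)&\leq\min\{b_t+e_t,\bar{B}\},\label{eq:afford}\\
b_{t+1}&=\min\{b_t+e_t,\bar{B}\}-\phi(x_t),\label{eq:battery}
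\end{align}
for $t=1,\ldots,n$, together with the budget constraint
\begin{equation}
\textstyle\sum_{t=1}^{n}e_t\leq n\Gamma.\label{eq:budget}
\end{equation}
We assume $\Gamma\geq\emin\triangleq\min\mathcal{E}$, since $\mathcal{A}_n(\Gamma)$ is otherwise empty.

In an $(R,n)$ code, the message $M$ is uniform on a set of size $\lceil 2^{nR}\rceil$, the transmitter sends $X_t=f_t(M,E^t)$, and the receiver estimates $M$ from $Y^n$. The charger is of one of four kinds.

\subsubsection{Generic Charger}
The sequence $E^n$ is fixed in advance. The capacity is written $C_\emptyset$.

\subsubsection{Receiver Charges Transmitter}
$E_t$ is a function of $Y^{t-1}$. The capacity is written $C_Y$.

\subsubsection{Charger Adjacent to Transmitter}
$E_t$ is a function of $X^{t-1}$. The capacity is written $C_X$.

\subsubsection{Fully Cognitive Charger}
$E^n$ is a function of $M$. The capacity is written $C_M$.

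\medskip
Every code must satisfy
\begin{equation}
(X^n,E^n)\in\mathcal{A}_n(\Gamma)\quad\text{a.s.}\label{eq:admissible}
\end{equation}
The capacity is the supremum of the rates $R$ for which there are $(R,n)$ codes whose error probability $P_e$ tends to zero as $n\to\infty$.

\begin{remark}
One may require the constraints for all arguments of the encoding functions, including those of probability zero. This does not change the capacity. Given a code satisfying~\eqref{eq:admissible}, let the transmitter send $0$ whenever its symbol would violate~\eqref{eq:afford}. Let the charger send $\emin$ whenever its symbol would make $\sum_{s\leq t}e_s+(n-t)\emin$ exceed $n\Gamma$. The constraints then always hold, and neither rule is triggered along a pair in $\mathcal{A}_n(\Gamma)$.
\end{remark}

\section{Capacity}
\label{sec:capacity}

The result to be proved is the following.

\begin{theorem}[{\cite[Theorem~1]{SOP}}]\label{thm:main}
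For every $\Gamma\geq\emin$, the limits below exist and
\begin{align}
C_\emptyset(\Gamma)&=\lim_{n\to\infty}\frac1n
\max_{p(x^n),\,e^n}I(X^n;Y^n),\label{eq:C0}\\
C_Y(\Gamma)&=\lim_{n\to\infty}\frac1n
\max_{\substack{p(x^n\|e^n),\\ \{e_t(y^{t-1})\}_{t=1}^n}}I(X^n\to Y^n),\label{eq:CY}\\
C_X(\Gamma)&=\lim_{n\to\infty}\frac1n
\max_{\substack{p(x^n),\\ \{e_t(x^{t-1})\}_{t=1}^n}}I(X^n;Y^n),\label{eq:CX}\\
C_M(\Gamma)&=\lim_{n\to\infty}\frac1n
\max_{p(x^n,e^n)}I(X^n;Y^n),\label{eq:CM}
\end{align}
where each maximization is subject to~\eqref{eq:admissible}.
\end{theorem}

Here $I(X^n\to Y^n)=\sum_{t=1}^n I(X^t;Y_t|Y^{t-1})$ is the directed information, and $p(x^n\|e^n)=\prod_{t=1}^n p(x_t|x^{t-1},e^t)$. The joint distribution in~\eqref{eq:CY} is
\begin{equation}
p(x^n,y^n)=p(x^n\|e^n)\prod_{t=1}^{n}W(y_t|x_t),\label{eq:joint}
\end{equation}
with $e_t=e_t(y^{t-1})$. In the other three cases it is $p(x^n)\prod_t W(y_t|x_t)$. The maxima are attained: there are finitely many charging rules, and for each rule the distributions satisfying~\eqref{eq:admissible} form a compact set on which the objective is continuous.

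The proof has two steps. Section~\ref{sec:common} shows that capacity is the growth rate of a quantity $I_n$ that is defined in the same way for all chargers. Section~\ref{sec:four} identifies $I_n$ with the four maxima. We use two textbook results~\cite[Theorems~2.10.1 and~7.7.1]{CT}.
\begin{itemize}
\item \emph{Fano's inequality.} If $M$ is uniform on $\mathcal{M}$ and is estimated from $Y^n$ with error probability $P_e$, then $(1-P_e)\log|\mathcal{M}|\leq I(M;Y^n)+1$.
\item \emph{Shannon's theorem.} Suppose that some input distribution of a DMC gives mutual information $I$, and let $0\leq R'<I$. Then there are codes of length $k$ with $\lceil2^{kR'}\rceil$ codewords whose maximal error probability tends to zero as $k\to\infty$.
\end{itemize}

\section{A Common Capacity Formula}
\label{sec:common}

Fix $\Gamma$ and any one of the four kinds of charger, and let $C$ be the corresponding capacity.

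\begin{definition}
An \emph{$n$-scheme} is a code of length $n$ satisfying~\eqref{eq:admissible}, without a decoder, whose message $M$ may have any distribution on any finite set. Let
\[
I_n=\sup_{n\text{-schemes}}I(M;Y^n).
\]
\end{definition}

In any scheme, induction on $t$ shows that $(E^t,X^t)$ is a function of $(M,Y^{t-1})$. Since the channel is memoryless,
\[
H(Y_t|M,Y^{t-1})=H(Y_t|X_t)=H(Y_t|X^t,Y^{t-1}).
\]
Subtracting from $H(Y_t|Y^{t-1})$ and summing over $t$ gives
\begin{align}
I(M;Y^n)&=H(Y^n)-\sum_{t=1}^{n}H(Y_t|X_t)\nonumber\\*
&=I(X^n\to Y^n).\label{eq:identity}
\end{align}

\begin{theorem}\label{thm:common}
$C=\lim_{n\to\infty}I_n/n$.
\end{theorem}

\begin{proof}
An $(R,n)$ code is an $n$-scheme, so Fano's inequality gives $(1-P_e)nR\leq I_n+1$. Hence $C\leq\liminf I_n/n$. It remains to show that $C\geq\limsup I_n/n$.

\smallskip
\emph{Positive budget.}
If $\Gamma>0$, there are an integer $\ell$ and a sequence $r^\ell\in\mathcal{E}^\ell$ such that
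\begin{equation}
\bar{B}\leq r_1+\cdots+r_\ell\leq\ell\,\Gamma.\label{eq:recharge}
\end{equation}
Indeed, repeat the smallest positive element of $\mathcal{E}$ until the sum reaches $\bar{B}$. If $\emin>0$, the average is $\emin\leq\Gamma$. If $\emin=0$, append zeros until the average is at most $\Gamma$.

Fix an $n$-scheme, and let $\mathcal{M}$ be the support of its message. A \emph{frame with label} $m\in\mathcal{M}$ consists of $n+\ell$ slots. In the first $n$, both terminals run the scheme with message $m$, using only observations made within the frame. In the last $\ell$, the transmitter sends $0$ and the charger sends $r^\ell$.

By~\eqref{eq:admissible} and~\eqref{eq:recharge}, a frame that starts with a full battery almost surely obeys~\eqref{eq:afford}, ends with a full battery, and costs at most $(n+\ell)\Gamma$. Every sequence of frames is therefore admissible. Moreover, the first $n$ outputs of a frame with label $m$ have distribution $p(y^n|m)$, whatever happened in earlier frames. Successive frames are thus uses of a DMC from $\mathcal{M}$ to $\mathcal{Y}^n$. A code for this DMC is a code for our system, because the only charger that needs the labels is the fully cognitive one, and it knows the message.

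Let $(n+\ell)R<R'<I(M;Y^n)$. For blocklength $N$, send $k=\lfloor N/(n+\ell)\rfloor$ frames and fill the remaining slots with $x=0$ and $e=\emin$. For large $N$ we have $NR\leq kR'$, so $R$ is achievable by Shannon's theorem. Hence
\begin{equation}
C\geq\frac{I_n}{n+\ell}\qquad\text{for every }n.\label{eq:lower}
\end{equation}
Since $\ell$ does not depend on $n$, this is sufficient.

\smallskip
\emph{Zero budget.}
If $\Gamma=0$, no energy arrives, so $\sum_t\phi(X_t)\leq\bar{B}$ in every scheme. The average of the distributions of $X_1,\ldots,X_n$ then has mean energy at most $\bar{B}/n$. By~\eqref{eq:identity}, $I(M;Y^n)\leq\sum_t I(X_t;Y_t)$, and the concavity of mutual information in the input distribution gives
\[
\frac{I_n}{n}\leq\max_{p(x):\ \mathbb{E}\phi(X)\leq\bar{B}/n}I(X;Y).
\]
By compactness, the right side tends to the capacity of $W$ restricted to the symbols with $\phi(x)=0$. These symbols need no charging, so this capacity is at most $C$ by Shannon's theorem.
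\end{proof}

\section{The Four Chargers}
\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:common}, it suffices to show in each case that the maximum in Theorem~\ref{thm:main} equals $I_n$. We check that the feasible points and the $n$-schemes produce the same distributions of $(X^n,E^n,Y^n)$, and that the objective is $I(M;Y^n)$.

\smallskip
\emph{Chargers that do not observe the output.}
In a scheme, $(X^n,E^n)$ is now a function of $M$. Its distribution, together with the scheme's charging rule, is feasible in~\eqref{eq:C0}, \eqref{eq:CX}, or~\eqref{eq:CM}, as the case may be. There is no feedback, so $H(Y^n|X^n)=\sum_tH(Y_t|X_t)$, and \eqref{eq:identity} reads $I(M;Y^n)=I(X^n;Y^n)$.

Conversely, given a feasible point, take $M=(X^n,E^n)$ with the distribution that this point specifies. The transmitter reads $X^n$ from $M$. The charger follows the given rule or, if it is fully cognitive, reads $E^n$ from $M$.

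\smallskip
\emph{The charger that observes the output.}
The objective is $I(M;Y^n)$ by~\eqref{eq:identity}. Fix the charging functions. For fixed sequences $x^t$ and $e^t$, a scheme defines
\[
q(x^t,e^t)=\Pr\{f_s(M,e^s)=x_s\text{ for all }s\leq t\},
\]
with $q=1$ for $t=0$. Averaging over $M$ shows that the distribution of $(X^n,Y^n)$ is~\eqref{eq:joint}, with $q(x^n,e^n)$ in place of $p(x^n\|e^n)$. These two factors agree if we set
\[
p(x_t|x^{t-1},e^t)=\frac{q(x^t,e^t)}{q(x^{t-1},e^{t-1})},
\]
choosing any distribution when the denominator vanishes. So every scheme gives a feasible point.

Conversely, given a feasible point, let $M$ be a table with independent entries $M[x^{t-1},e^t]\sim p(\cdot|x^{t-1},e^t)$, one for each $t\leq n$ and each $(x^{t-1},e^t)$. Let the transmitter send $X_t=M[X^{t-1},E^t]$, which is recursively a function of $(M,E^t)$. The event defining $q(x^n,e^n)$ fixes $n$ distinct entries of the table, so its probability is $p(x^n\|e^n)$. This scheme therefore reproduces~\eqref{eq:joint}, and in particular satisfies~\eqref{eq:admissible}.
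\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The four capacity expressions of~\cite{SOP} were derived from one formula, which involves only the message and the channel output. For a positive budget, the battery enters the proof only through the recharging sequence~\eqref{eq:recharge}. Because this sequence respects the budget, each block length also gives an achievable rate~\eqref{eq:lower} at exactly the prescribed value of $\Gamma$. The expressions remain multi-letter, and the argument does not address their evaluation for noisy channels.

\appendix[General Side Information]

The general theorem of~\cite[Appendix~A]{SOP} concerns a charger that observes $Z^{t-1}$, where $Z_t$ is a fixed function of $(X_t,Y_t)$, either without the message (Case~I) or with it (Case~II). It states that
\begin{equation}
C=\lim_{n\to\infty}\frac1n\max I(U^n,V^n;Y^n).\label{eq:general}
\end{equation}
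The maximum is over random strategies $U_t:\mathcal{E}^t\to\mathcal{X}$ and $V_t:\mathcal{Z}^{t-1}\to\mathcal{E}$ for which $X_t=U_t(E^t)$ and $E_t=V_t(Z^{t-1})$ satisfy~\eqref{eq:admissible}. In Case~I, $V^n$ is deterministic.

For these chargers too, $(E^t,X^t)$ is a function of $(M,Y^{t-1})$, each frame can be run on its own observations, and the labels are needed only by a charger that knows the message. The proof of Theorem~\ref{thm:common} thus applies unchanged. In a scheme, fixing the message in the encoding functions gives strategies $(U^n,V^n)$. They are functions of $M$, and $Y^n$ depends on $M$ only through them, so $I(M;Y^n)=I(U^n,V^n;Y^n)$. Conversely, feasible strategies define a scheme with $M=(U^n,V^n)$. The maximum in~\eqref{eq:general} is therefore $I_n$, and \eqref{eq:general} follows.

\end{document}
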